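\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}

\title{On uniform stability and Howard's algorithm\\ in ergodic control of nondegenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\ge2$ a Brownian motion with a smooth bounded drift and an additive control in the unit ball is constructed, for which all stationary Markov controls are positive recurrent and yet their invariant measures are not tight. For a bounded cost this system has no optimal stationary Markov control. In a second system of the same form, with a bounded near-monotone cost, Howard's algorithm stops at a control which is not optimal. On the line none of this can happen, provided that the control changes the diffusion coefficient by a bounded factor only.
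\end{abstract}

\section{Introduction}

This paper answers two questions about the ergodic control of nondegenerate diffusions. In the standard setting both answers are negative in every dimension $d\ge2$ and positive for $d=1$.

Let $U$ be a compact metric space. A {\em strategy}, or stationary Markov control, is a Borel map $\alpha:\R^d\to U$. It determines the diffusion
\begin{equation}\label{sde}
dZ_t=b(\alpha(Z_t),Z_t)\,dt+\sigma(\alpha(Z_t),Z_t)\,dW_t .
\end{equation}
Put $a=\sigma\sigma^*/2$ and $L^u=\mathop{\rm tr}(a(u,\cdot)D^2)+b(u,\cdot)\cdot\nabla$. A superscript $\alpha$ means that $u=\alpha(z)$ is substituted. The strategy is {\em stable} if the process (\ref{sde}) is positive recurrent, and then $\mu^\alpha$ denotes its invariant probability measure. For a bounded running cost $f(u,z)$, the average cost of a stable strategy and the value of the problem are
\[
\rho^\alpha=\langle f^\alpha,\mu^\alpha\rangle:=\int f^\alpha\,d\mu^\alpha ,
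\qquad
\rho=\inf\{\rho^\alpha:\ \alpha\text{ is stable}\}.
\]
The ergodic Bellman equation for a pair $(v,\hat\rho)$ reads
\begin{equation}\label{hjb}
\min_{u\in U}\,[L^uv(z)+f(u,z)]=\hat\rho,\qquad z\in\R^d .
\end{equation}

{\em The first goal} is to decide whether stability is automatically uniform: if every strategy is stable, must the family $\{\mu^\alpha\}$ be tight? Tightness is the usual source of an optimal strategy when the cost has no special structure. The question was asked for Markov chains in the survey \cite{survey}. For nondegenerate diffusions an affirmative answer was announced by Arapostathis and Borkar \cite{AB}. Theorem \ref{t1} shows that for $d\ge2$ the answer is negative, already for the {\em additive model}
\begin{equation}\label{add}
dZ_t=\big(b(Z_t)+\alpha(Z_t)\big)\,dt+\sqrt2\,dW_t,\qquad U=\{u\in\R^d:|u|\le1\},
\end{equation}
with $b\in C_b^\infty$, that is, bounded together with each of its derivatives. Any prescribed fraction of the invariant mass, short of the whole, can escape to infinity, and an optimal strategy need not exist.

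{\em The second goal} concerns {\em near-monotone} costs, for which
\[
\rho<f_\infty:=\liminf_{|z|\to\infty}\min_u f(u,z),
\]
while some strategies may be unstable. Does Howard's improvement algorithm, started from a stable strategy of cost below $f_\infty$, always converge to $\rho$? This was left open by Arapostathis \cite[Section 4]{A13}. Theorem \ref{t2} gives a negative answer for the model (\ref{add}) with $d\ge2$. Theorem \ref{t3} gives a positive answer on the line, where $\sigma$ may also depend on the control.

Both counterexamples have the same cause. If $(v,\hat\rho)$ solves (\ref{hjb}), the defect $\psi^\alpha=L^\alpha v+f^\alpha-\hat\rho$ is nonnegative. Whenever it is $\mu^\alpha$-integrable,
\begin{equation}\label{defect}
\rho^\alpha-\hat\rho=\langle\psi^\alpha,\mu^\alpha\rangle-\langle L^\alpha v,\mu^\alpha\rangle .
\end{equation}
The last term is a flux through infinity, and it need not vanish. A drift tangent to the level sets of $v$ does not change $L^\alpha v$ at all. However, it can carry the process from the steep part of a level set to a flat part, and so it controls the variance of $v(Z_t)$. We show that this can switch the flux off.

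We now describe the earlier work. For denumerable chains, Fisher and Ross \cite{FR} gave a model in which all stationary policies are ergodic and none is optimal. Loss of mass through rare and very long excursions is thus an old phenomenon. For a nondegenerate diffusion with bounded coefficients the difficulty is that no region can be closed off by the control, and we know of no earlier counterexample. Theorem \ref{t1} contradicts the tightness assertion of \cite{AB}, though not uniform bounds on mean hitting times; we do not locate the faulty step of that paper. The general theory, under uniform stability or near-monotonicity, is presented in the monograph \cite{ABG}.

Meyn \cite{Meyn} studied Howard's algorithm for chains on general state spaces with near-monotone costs. He proved that the relative value functions are nearly decreasing and converge, and that the limit is optimal under further conditions. Diffusions were treated in \cite{A12}. According to \cite[Theorem 1.1]{A13}, every fixed point of the algorithm is optimal when the cost is bounded and near-monotone. Theorem \ref{t2} disproves this statement as well; see Remark \ref{rdini}. On the line, with controlled $\sigma$, Anulova, Mai and Veretennikov \cite{AMV} proved convergence under the condition $\sup_u x\,b(u,x)\to-\infty$, which makes the invariant measures tight. The proof of Theorem \ref{t3} uses Meyn's near-decrease of the iterates, and it bounds the integrated defect by the drop in cost, as is done in \cite{AMV}.

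Section 2 contains the assumptions, the construction and four lemmata. Section 3 contains the theorems and their proofs. Smoothness of the coefficients is checked in the Appendix. The letter $C$ stands for constants whose value is unimportant.

\section{Assumptions and auxiliary lemmata}

Let $L=\Delta+\beta\cdot\nabla$ with a bounded Borel field $\beta$ on $\R^d$. We use the following standard facts, see \cite{ABG,Kh,Kr}. The diffusion with generator $L$ exists and is unique in law, and its law is not affected by a change of $\beta$ on a Lebesgue null set. It\^o's formula holds for functions in the Sobolev space $W^2_{d+1,loc}$. If some $C^2$ function $\Phi\ge0$ satisfies $L\Phi\le-c<0$ outside a compact set, the diffusion is positive recurrent. In that case its invariant probability measure $\mu$ is unique and equivalent to Lebesgue measure, and
\[
\frac1T\,\mathbb E_z\int_0^T g(Z_t)\,dt\to\langle g,\mu\rangle,\qquad T\to\infty,
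\]
for every $z$ and every bounded Borel $g$.

Fix a smooth nondecreasing function $\zeta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lem}\label{l1}
Let the diffusion with generator $L$ be positive recurrent.
\begin{enumerate}
\item If $\Phi\in W^2_{d+1,loc}$ is bounded below and $L\Phi$ is bounded above, then $L\Phi$ is $\mu$-integrable and $\langle L\Phi,\mu\rangle\ge0$.
\item If $\Phi\ge1$ is smooth and tends to infinity at infinity, then for every $R>0$
\begin{equation}\label{trunc}
0\le\big\langle(1-\zeta(\Phi/R))L\Phi,\mu\big\rangle
\le C\int_{\{\Phi\ge R\}}\frac{|\nabla\Phi|^2}{\Phi}\,d\mu ,
\end{equation}
where $C$ depends only on $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\Phi\ge0$. Let $g_k=\max(L\Phi,-k)$, a bounded function. Apply It\^o's formula up to the exit from a ball and let the radius tend to infinity. This gives $0\le\Phi(z)+\mathbb E_z\int_0^Tg_k(Z_t)\,dt$. Hence $\langle g_k,\mu\rangle\ge0$, and $k\to\infty$ proves the first statement.

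Let $\chi(t)=\int_0^t(1-\zeta)$. The first statement applies to both functions $\pm R\chi(\Phi/R)$. Therefore the middle term in (\ref{trunc}) equals $R^{-1}\langle\zeta'(\Phi/R)|\nabla\Phi|^2,\mu\rangle$. It remains to note that $\zeta'\ge0$ is supported in $[1,2]$.
\end{proof}

We turn to the construction. Let $d\ge2$, write $z=(x,y)\in\R\times\R^{d-1}$, and put $[w]=\sqrt{1+|w|^2}$ for a number or a vector $w$. Fix $0<\theta\le1/10$, and set $M=6d/\theta$ and $A=M-6d$. Constants may depend on $d$ and $\theta$. Define
\[
\kappa(x)=A[x]^{-9/5}+6d\,[x]^{-2},\qquad h(z)=\frac{\kappa(x)}{[y]^2},
\]
\[
b^0(z)=\Big(-\frac{6x}{5[x]^2},\ -\frac{\kappa(x)\,y}{[y]^2}\Big),\qquad
L_0=\Delta+b^0\cdot\nabla ,
\]
\[
Q(z)=1+\frac{5d}{2}x^2+\frac12|y|^2,\qquad V(z)=Q(z)+\frac{5A}{11}[x]^{11/5}.
\]
The function $h$ vanishes at infinity, and $0<h\le\kappa\le M[x]^{-9/5}$. Differentiation gives
\[
L_0\big(\tfrac5{11}[x]^{11/5}\big)=[x]^{-9/5},\quad
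L_0\big(\tfrac{5d}2x^2\big)=-d+6d\,[x]^{-2},\quad
L_0\big(\tfrac12|y|^2\big)=d-1-\kappa+h .
\]
Since $A[x]^{-9/5}\ge(1-\theta)h$, it follows that
\begin{equation}\label{lyap}
L_0V=h-1,\qquad L_0Q=h-1-A[x]^{-9/5}\le\theta h-1 .
\end{equation}
So $L_0$ has two Lyapunov functions, and $V/Q\to\infty$ along the $x$-axis.

We have $\nabla V=(xP,y)$ with $P=5d+A[x]^{1/5}\le CV^{1/11}$. In particular $|\nabla Q|\le|\nabla V|$, and $\nabla V$ vanishes only at the origin. Put
\[
\xi=\frac{x^2P}{V}\in[0,3],\qquad \Gamma=\frac{|\nabla V|^2}{V}=\xi P+\frac{|y|^2}{V}.
\]
Then
\begin{equation}\label{gamma}
\Gamma\le2+C\xi V^{1/11},\qquad V\le C(1+|\nabla V|^2).
\end{equation}
The {\em sliding field} is
\[
S(z)=V^{-9/5}\,\big(-x|y|^2,\ x^2P\,y\big).
\]
It moves points along the level sets of $V$, away from the $x$-axis. Indeed, $|x|+|y|\le CV^{1/2}$ and $|\nabla V|\le CV^{6/11}$, so that
\begin{equation}\label{slide}
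S\cdot\nabla V=0,\qquad |S|\le CV^{-3/10},\qquad |S|^2|\nabla V|\le CV^{-3/55}.
\end{equation}

\begin{lem}\label{l2}
The function $G=(V^{9/5}+V|y|^2)^{1/2}$ satisfies
\[
G\le2V,\qquad |\nabla G|\le C(1+|\nabla V|),\qquad (L_0+S\cdot\nabla)G\ge\Gamma-C .
\]
\end{lem}

\begin{proof}
The first bound follows from $V\ge1$ and $|y|^2\le2V$. Write $G=g(V,y)$ with $g(s,y)=(s^{9/5}+s|y|^2)^{1/2}$. Then
\[
|g_s|+|y\cdot\nabla_yg_s|\le Cg/s,\qquad |g_{ss}|\le Cg/s^2,\qquad \nabla_yg=sy/g .
\]
Thus $|\nabla G|\le C|\nabla V|+V^{1/2}$, and the second bound follows from (\ref{gamma}).

Since $\nabla_yV=y$ and $(L_0+S\cdot\nabla)V=h-1$, the chain rule gives
\begin{align*}
(L_0+S\cdot\nabla)G={}&g_s(h-1)+g_{ss}|\nabla V|^2+2y\cdot\nabla_yg_s\\
&-\kappa\frac{|y|^2}{[y]^2}\frac VG+\Delta_yg+\xi V^{1/5}\frac{|y|^2}{G},
\end{align*}
where the partial derivatives of $g$ are evaluated at $(V,y)$. The sum of the first three terms is at least $-C(1+\Gamma)$.

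The fourth term is bounded. Indeed, if $|y|^2\ge V$, then $V/G\le1$. If $|y|^2<V$, then $V\le2(V-|y|^2/2)\le C[x]^{11/5}$, and so $\kappa V/G\le\kappa V^{1/10}\le C$.

For the last two terms put $q=|y|^2V^{-4/5}$, so that $G=V^{9/10}\sqrt{1+q}$. We have
\[
\Delta_yg=\frac{(d-1)V}{G}-\frac{V^2|y|^2}{G^3}\ge\frac{V^{14/5}}{G^3}=\frac{V^{1/10}}{(1+q)^{3/2}},
\qquad
\xi V^{1/5}\frac{|y|^2}{G}=\frac{\xi V^{1/10}q}{\sqrt{1+q}} .
\]
The first of these is at least $\xi V^{1/10}/9$ when $q\le1$, and so is the second when $q\ge1$. Therefore
\[
(L_0+S\cdot\nabla)G-\Gamma\ge\tfrac19\xi V^{1/10}-C(1+\Gamma)
\ge\xi\big(\tfrac19V^{1/10}-CV^{1/11}\big)-C .
\]
The right side is bounded below, because $0\le\xi\le3$.
\end{proof}

Call a bounded Borel vector field $r$ {\em negligible} if $|r|\,|\nabla V|\to0$ at infinity. The next lemma says that the sliding field switches the flux off.

\begin{lem}\label{l3}
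Let $r$ be negligible and $L=\Delta+\beta\cdot\nabla$. In both cases below the diffusion is positive recurrent.
\begin{enumerate}
\item If $\beta=b^0+S+r$, then $\langle LV,\mu\rangle=0$.
\item If $\beta=b^0+r$, then $\langle LV,\mu\rangle>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $LV=h-1+r\cdot\nabla V$ is bounded and tends to $-1$ at infinity. This gives positive recurrence.

In the first case $r\cdot\nabla G$ is bounded by Lemma \ref{l2}, so $L(2V-G)\le C-\Gamma$. As $2V-G\ge0$, Lemma \ref{l1} gives $\langle\Gamma,\mu\rangle<\infty$. Now let $R\to\infty$ in (\ref{trunc}) with $\Phi=V$.

In the second case, by (\ref{lyap}) there is a compact set $K$ outside which $LV\ge-2$ and $LQ\le-1/2$. Choose $k\ge5$ so that $V-kQ<0$ on $K$. Outside $K$ we have $L(V-kQ)\ge1/2$. The function $\phi(t)=\int_0^t\zeta$ is convex, and $\Psi=\phi(V-kQ)$ satisfies
\[
0\le\Psi\le V,\qquad L\Psi\ge\tfrac12\,\zeta(V-kQ)\quad\text{on }\R^d .
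\]
Lemma \ref{l1} applied to $V-\Psi$ yields $\langle LV,\mu\rangle\ge\frac12\langle\zeta(V-kQ),\mu\rangle$. This is positive, since the open set $\{V-kQ>2\}$ contains all distant points of the $x$-axis.
\end{proof}

For $d=1$ we return to the general equation (\ref{sde}), write $x$ for $z$, and make two assumptions.
\begin{enumerate}
\item[(A1)] (regularity, growth) The functions $a>0$, $b$ and $f$ are continuous on $U\times\R$, the cost $f$ is bounded, and $a+b^2\le C(1+x^2)$.
\item[(A2)] (comparable variances) There is a constant $\Lambda$ such that $a(u,x)\le\Lambda a(u',x)$ for all $u,u',x$.
\end{enumerate}
Assumption (A2) holds if $\sigma$ is not controlled. It also holds if $a$ is bounded and bounded away from zero. Put
\[
m^\alpha(x)=\exp\int_0^x\frac{b^\alpha}{a^\alpha},\qquad w^\alpha=\frac{m^\alpha}{a^\alpha}.
\]
On each compact interval these functions are bounded above and away from zero, uniformly in $\alpha$. Under (A1), equation (\ref{sde}) has a weak solution, which is unique in law and does not explode. By the classical theory of one-dimensional diffusions \cite{Mandl}, $\alpha$ is stable if and only if $w^\alpha$ is integrable, and then $\mu^\alpha$ has density $w^\alpha/\int w^\alpha$. For stable $\alpha$ let
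\[
\tau^\alpha(x)=\frac1{m^\alpha(x)}\int_x^\infty w^\alpha\quad(x>0),\qquad
\tau^\alpha(x)=\frac1{m^\alpha(x)}\int_{-\infty}^x w^\alpha\quad(x<0).
\]

\begin{lem}\label{l4}
Under (A1)--(A2), any two stable strategies $\alpha,\gamma$ satisfy
\[
\liminf_{x\to+\infty}\tau^\gamma m^\alpha=\liminf_{x\to-\infty}\tau^\gamma m^\alpha=0 .
\]
\end{lem}

\begin{proof}
The function $1/(a^\gamma\tau^\gamma)=-\big(\log\int_x^\infty w^\gamma\big)'$ is not integrable at $+\infty$. If $\tau^\gamma m^\alpha\ge c>0$ for all large $x$, this function would be at most $\Lambda w^\alpha/c$ there, which is integrable. The other half-line is treated in the same way.
\end{proof}

\section{Main results}

Howard's algorithm starts from a stable strategy $\alpha_0$. Given $\alpha_n$, one sets $\rho_n=\rho^{\alpha_n}$, solves the Poisson equation
\begin{equation}\label{poisson}
L^{\alpha_n}v_n+f^{\alpha_n}=\rho_n ,
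\end{equation}
and takes for $\alpha_{n+1}(z)$ any Borel minimizer of $u\mapsto L^uv_n(z)+f(u,z)$. If $\rho_n<f_\infty$, then $v_n$ is the solution in $W^2_{d+1,loc}$ which is bounded below, as in \cite{A13}. On the line we always take the solution given by
\begin{equation}\label{pn}
v_n'(x)\,m^{\alpha_n}(x)=\int_x^\infty(f^{\alpha_n}-\rho_n)w^{\alpha_n}
=-\int_{-\infty}^x(f^{\alpha_n}-\rho_n)w^{\alpha_n}.
\end{equation}
It is bounded below when $\rho_n<f_\infty$, so the two conventions agree.

\begin{thm}\label{t1}
Let $d\ge2$ and $0<\theta\le1/10$. There is $b\in C_b^\infty$ for which the model (\ref{add}) has the following properties.

1. Every strategy is stable. Moreover, $\max_uL^uV\le-1/2$ outside a compact set.

2. There are smooth strategies $\gamma_N$ such that
\[
\limsup_{N\to\infty}\mu^{\gamma_N}(K)\le\theta\quad\text{for every compact set }K .
\]
In particular, the invariant measures are not tight.

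3. There is a Lipschitz cost $f\ge0$, independent of $u$ and vanishing at infinity, such that $\rho=1$ while $\rho^\alpha>1$ for every strategy $\alpha$.
\end{thm}

\begin{thm}\label{t2}
Let $d\ge2$. There are $b\in C_b^\infty$, a bounded Lipschitz cost $f\ge0$ independent of $u$, and a stable strategy $\alpha_0$ in the model (\ref{add}) with the following properties.

1. $\rho+3\le\rho^{\alpha_0}<f_\infty$.

2. The pair $(V,\rho^{\alpha_0})$ solves (\ref{hjb}), and $\alpha_0(z)$ is the unique minimizer there for every $z\ne0$.

3. Howard's algorithm started from $\alpha_0$ gives $\rho_n=\rho^{\alpha_0}$ for all $n$.
\end{thm}

In these two theorems the drift is affine in $u$ and the cost does not depend on $u$. So nothing changes if relaxed strategies are allowed.

\begin{thm}\label{t3}
Let $d=1$ and let (A1)--(A2) hold.

1. If every strategy is stable, then the invariant measures are tight.

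2. Suppose either that every strategy is stable, or that $\alpha_0$ is stable and $\rho^{\alpha_0}<f_\infty$. Then all $\alpha_n$ are stable, $\rho_n\downarrow\rho$, and the value $\rho$ is attained by a stable strategy.
\end{thm}

The first statement of Theorem \ref{t3} is a simple comparison, included for contrast with Theorem \ref{t1}. Remark \ref{r1d} shows that it fails without (A2).

\begin{proof}[Proof of Theorem \ref{t1}]
{\bf 1.} {\em The drift.} Put
\[
\nu=\frac{\nabla V}{[\nabla V]},\qquad \eta=\frac{\nabla V}{|\nabla V|}\quad(\eta(0)=0),\qquad
\omega=|\nabla V|-\nu\cdot\nabla V .
\]
With $s=|\nabla V|$ we have
\begin{equation}\label{omega}
\omega=|\eta-\nu|\,|\nabla V|=\frac{s}{[s]([s]+s)} .
\end{equation}
Thus $0\le\omega\le1$, the function $\omega$ vanishes at infinity, and $\eta-\nu$ is negligible. Take
\[
b=b^0-\nu,\qquad f=h+\omega .
\]
By (\ref{lyap}),
\begin{equation}\label{LuV}
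L^uV=f-1-\big(|\nabla V|-u\cdot\nabla V\big)\le f-1,\qquad |u|\le1 .
\end{equation}
Since $f$ vanishes at infinity, statement 1 follows.

\medskip\noindent
{\bf 2.} {\em Sliding strategies.} Let $S_N=\zeta(V/N)S$, with $N$ so large that $|S_N|\le1/2$ everywhere. Put $\ell_N=1-\sqrt{1-|S_N|^2}\le|S_N|^2$. By (\ref{slide}), the fields $\ell_N\nu$ and $\ell_N\eta$ are negligible, and
\[
\delta_N:=\sup_z\,\ell_N|\nabla V|\le CN^{-3/55}.
\]
The field $S_N-S$ is negligible too, since it has compact support. Define
\[
\gamma_N=S_N+(1-\ell_N)\nu,\qquad \hat\gamma_N=S_N+(1-\ell_N)\eta .
\]
Both take values in the unit ball, because $S_N$ is orthogonal to $\nabla V$. The first is smooth. Under either of them the drift is $b^0+S$ plus a negligible field, so the first case of Lemma \ref{l3} applies.

\medskip\noindent
{\bf 3.} {\em Escape of mass.} Write $\mu_N=\mu^{\gamma_N}$. We have $L^{\gamma_N}V=h-1-\ell_N\nu\cdot\nabla V$, so Lemma \ref{l3} gives
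\[
\langle h,\mu_N\rangle\le1+\delta_N .
\]
Fix $R$. For large $N$ the set $\{Q\le2R\}$ lies in $\{V\le N\}$, where $\gamma_N=\nu$ and $L^{\gamma_N}=L_0$. The left inequality in (\ref{trunc}) with $\Phi=Q$, together with (\ref{lyap}), yields
\[
0\le\big\langle(1-\zeta(Q/R))(\theta h-1),\mu_N\big\rangle
\le\theta\langle h,\mu_N\rangle-\mu_N(Q\le R).
\]
Hence $\mu_N(Q\le R)\le\theta(1+\delta_N)$. Every compact set lies in some $\{Q\le R\}$, so statement 2 is proved.

\medskip\noindent
{\bf 4.} {\em No strategy is optimal.} For a strategy $\alpha$ let $\psi^\alpha=|\nabla V|-\alpha\cdot\nabla V\ge0$. By (\ref{LuV}) and Lemma \ref{l1},
\begin{equation}\label{two}
\rho^\alpha-1=\langle\psi^\alpha,\mu^\alpha\rangle+\langle L^\alpha V,\mu^\alpha\rangle ,
\end{equation}
and both terms on the right are finite and nonnegative. This is (\ref{defect}) with $v=-V$. For $\alpha=\hat\gamma_N$ the first term is at most $\delta_N$ and the second is zero. Therefore $\rho=1$.

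Suppose that the first term in (\ref{two}) vanishes. Then $\alpha=\eta$ almost everywhere, so the drift is $b^0+(\eta-\nu)$ almost everywhere. By the second case of Lemma \ref{l3}, the second term is positive. Hence $\rho^\alpha>1$ for every $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
{\bf 1.} {\em A solution of Bellman's equation.} Take $\theta=1/10$ and keep the notation of the previous proof. Fix a large $N$ with $\delta_N\le1/2$. This time let
\[
b=b^0+S_N+\nu,\qquad f=M-h+\omega,\qquad \alpha_0=-\eta .
\]
Then $f\ge0$, $f_\infty=M$, and
\[
L^uV+f=M-1+|\nabla V|+u\cdot\nabla V .
\]
So $(V,M-1)$ solves (\ref{hjb}), and $\alpha_0$ is the unique minimizer away from the origin. The drift under $\alpha_0$ is $b^0+S$ plus a negligible field. By Lemma \ref{l3}, $\alpha_0$ is stable and
\begin{equation}\label{noflux}
\langle L^{\alpha_0}V,\mu^{\alpha_0}\rangle=0 .
\end{equation}
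Consequently $\rho^{\alpha_0}=M-1<f_\infty$.

\medskip\noindent
{\bf 2.} {\em A better strategy.} Under $\alpha=-\gamma_N$ the drift is $b^0+\ell_N\nu$. Since $|\nabla Q|\le|\nabla V|$,
\[
L^\alpha Q\le\theta h-1+\delta_N\le\frac h{10}-\frac12 .
\]
Thus $\alpha$ is stable, and Lemma \ref{l1} gives $\langle h,\mu^\alpha\rangle\ge5$. As $\omega\le1$, we get $\rho\le\rho^\alpha\le M-4$. Statements 1 and 2 are proved.

\medskip\noindent
{\bf 3.} {\em The algorithm stops.} Let $v_0$ be any solution of (\ref{poisson}) for $\alpha_0$ which is bounded below. Put $w=v_0-V$, so that $L^{\alpha_0}w=0$. The function $\varphi(t)=-\log(1+e^{-t})$ satisfies $\varphi''<0$ and $\varphi(t)\ge\min(t,0)-1$. Hence $\Phi=V+\varphi(w)\ge\min(v_0,V)-1$ is bounded below, and
\[
L^{\alpha_0}\Phi=L^{\alpha_0}V+\varphi''(w)|\nabla w|^2 .
\]
Lemma \ref{l1} and (\ref{noflux}) force $\nabla w=0$. So $v_0=V+\text{const}$, and $\alpha_1=\alpha_0$ away from the origin. By induction the same holds for every $\alpha_n$.
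\end{proof}

\begin{rem}\label{rdini}
In \cite{A13} a solution $(v,\hat\rho)$ of (\ref{hjb}) is called {\em compatible} if $v\in C^2$ is bounded below, $\hat\rho<f_\infty$, and some minimizing strategy has cost $\hat\rho$. Theorem 1.1 there asserts that then $\hat\rho=\rho$, provided that the cost is bounded and near-monotone. The pair $(V,M-1)$ is a counterexample. The proof in \cite{A13} interchanges a vanishing discount limit with a spatial truncation by means of Dini's theorem. That theorem needs continuity of the limit function, which is not established there.
\end{rem}

\begin{rem}
Assuming both near-monotonicity and stability of all strategies does not help. Take $\theta=1/10$, $U=[0,1]$, $\sigma=\sqrt2\,I$, the drift $b^0+uS$ and the cost $M-h+1-u$. Then $L^uV=h-1$ for all $u$, so every strategy is stable. As above, $\alpha\equiv1$ is a fixed point of the algorithm with cost $M-1<f_\infty$. By (\ref{lyap}) and Lemma \ref{l1}, the cost of $\alpha\equiv0$ is at most $M-9$.
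\end{rem}

\begin{proof}[Proof of Theorem \ref{t3}]
{\bf 1.} {\em Comparison.} Suppose that all strategies are stable. Let $\bar\alpha(x)$ be a Borel maximizer of $\mathop{\rm sign}(x)\,b(u,x)/a(u,x)$. If $0\le x\le x'$ or $x'\le x\le0$, then $m^\alpha(x')/m^\alpha(x)\le m^{\bar\alpha}(x')/m^{\bar\alpha}(x)$ for every $\alpha$. With (A2) this gives
\begin{equation}\label{dom}
w^\alpha\le\Lambda w^{\bar\alpha},\qquad \tau^\alpha\le\Lambda\tau^{\bar\alpha}.
\end{equation}
Since $\int w^\alpha$ is bounded away from zero, statement 1 follows.

\medskip\noindent
{\bf 2.} {\em Bounds along the algorithm.} Write $p_n=v_n'$, and let $m_n,w_n,\mu_n,f_n$ correspond to $\alpha_n$. The defect $\psi_n=\rho_n-\min_u[L^uv_n+f(u,\cdot)]$ is nonnegative. Because $(p_nm^\alpha)'=w^\alpha L^\alpha v_n$, every strategy $\alpha$ satisfies
\begin{equation}\label{flux}
(p_nm^\alpha)'\ge(\rho_n-\psi_n-f^\alpha)\,w^\alpha\quad\text{a.e.},
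\end{equation}
with equality for $\alpha=\alpha_{n+1}$. We claim that all $\alpha_n$ are stable and that
\begin{equation}\label{claim}
\int w_n\le C,\qquad
\langle\psi_n,\mu_{n+1}\rangle\le\rho_n-\rho_{n+1},\qquad
|p_n(x)|\le C\tau^\gamma(x)\ \ \text{for }|x|\ge r ,
\end{equation}
where $C$, $r>0$ and the stable strategy $\gamma$ do not depend on $n$.

Let all strategies be stable. The first and third bounds follow from (\ref{pn}) and (\ref{dom}), with $\gamma=\bar\alpha$. For the second, integrate the equality in (\ref{flux}) over intervals which exhaust $\R$ and at whose ends $\tau^{\bar\alpha}m_{n+1}\to0$. Such intervals exist by Lemma \ref{l4}.

Now let $\rho_0<f_\infty$. Choose $\lambda>\rho_0$ and $r>0$ so that $f\ge\lambda$ for $|x|\ge r$. Assume by induction that $\alpha_n$ is stable and $\rho_n\le\rho_0$. By (\ref{pn}), $xp_n(x)\ge0$ for $|x|\ge r$. So the equality in (\ref{flux}) gives
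\begin{equation}\label{mass}
\int_{-R}^R(f_{n+1}-\rho_n+\psi_n)\,w_{n+1}\le0,\qquad R\ge r .
\end{equation}
It follows that
\[
(\lambda-\rho_0)\int_{|x|\ge r}w_{n+1}\le2\|f\|_\infty\int_{-r}^rw_{n+1}\le C .
\]
Thus $\alpha_{n+1}$ is stable and the first bound holds. Letting $R\to\infty$ in (\ref{mass}) gives the second bound, and with it $\rho_{n+1}\le\rho_n$. Next, integrate the same equality over $[x,R]$ with $x\ge r$, and let $R\to\infty$:
\begin{align*}
p_n(x)m_{n+1}(x)&\ge\int_x^\infty(f_{n+1}-\rho_n)w_{n+1}\\
&\ge\frac{\lambda-\rho_n}{\lambda-\rho_{n+1}}\int_x^\infty(f_{n+1}-\rho_{n+1})w_{n+1}
=\frac{\lambda-\rho_n}{\lambda-\rho_{n+1}}\,p_{n+1}(x)m_{n+1}(x).
\end{align*}
Hence $|p_n(x)|/(\lambda-\rho_n)$ does not increase with $n$, and by symmetry the same is true for $x\le-r$. Therefore $|p_n|\le C|p_0|\le C\tau^{\alpha_0}$ for $|x|\ge r$. This proves (\ref{claim}) with $\gamma=\alpha_0$.

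\medskip\noindent
{\bf 3.} {\em The limit is the value.} By (\ref{claim}), $\rho_n$ decreases to some $\hat\rho\ge\rho$. The densities of $\mu_n$ are bounded away from zero on compact intervals, uniformly in $n$. So the second bound in (\ref{claim}) shows that $\psi_n\to0$ in $L^1_{loc}$.

Let $\alpha$ be stable. Integrate (\ref{flux}) over $[R_-,R_+]\supset[-r,r]$ and let $n\to\infty$:
\[
\int_{R_-}^{R_+}(\hat\rho-f^\alpha)w^\alpha
\le C(\tau^\gamma m^\alpha)(R_-)+C(\tau^\gamma m^\alpha)(R_+).
\]
By Lemma \ref{l4} the right side tends to zero along suitable sequences $R_\pm\to\pm\infty$. Hence $\hat\rho\le\rho^\alpha$, and so $\hat\rho=\rho$.

\medskip\noindent
{\bf 4.} {\em The value is attained.} By (\ref{pn}), (\ref{claim}) and (\ref{poisson}), the functions $p_n$ and $p_n'$ are locally bounded, uniformly in $n$. Along a subsequence, $p_n\to p$ locally uniformly. Put
\[
H(x,q,c)=\min_u\frac{b(u,x)q+f(u,x)-c}{a(u,x)} .
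\]
The definition of $\psi_n$ gives $|p_n'+H(x,p_n,\rho_n)|\le\psi_n/\min_ua(u,x)$. Integrating and passing to the limit, we obtain $p'+H(x,p,\rho)=0$. A Borel minimizer $\alpha$ in $H(x,p(x),\rho)$ therefore satisfies
\[
(pm^\alpha)'=(\rho-f^\alpha)w^\alpha .
\]
This strategy is stable, either by assumption or by the argument following (\ref{mass}), as in the near-monotone case $xp(x)\ge0$ for $|x|\ge r$. Since $|p|\le C\tau^\gamma$ for $|x|\ge r$, integration and Lemma \ref{l4} give $\rho^\alpha=\rho$.
\end{proof}

\begin{rem}\label{r1d}
Without (A2) tightness can fail on the line, because the variance is then controlled directly. Let $U=[0,1]$, $F=\frac13[x]^3+\frac12x^2$, and
\[
a(u,x)=1-u+\frac u{[x]},\qquad b(u,x)=-\frac{2x}{[x]^2}+(1-a(u,x))\frac{F''(x)}{F'(x)} .
\]
Both coefficients are smooth and bounded. For every $u$ we have $L^uF=k-1$, where $k=[x]^{-1}+2[x]^{-2}$. Hence $(F'm^\alpha)'=(k-1)w^\alpha$, and every strategy is stable by the argument following (\ref{mass}).

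Take $\alpha=1_{\{|x|>N\}}$. Then $m^\alpha=w^\alpha=[x]^{-2}$ on $[-N,N]$. For $x>N$ the logarithmic derivative of $F'm^\alpha$ equals $(k-1)[x]/F'\sim-1/x$, so $F'm^\alpha\to0$ at $+\infty$. Consequently
\[
\int_N^\infty w^\alpha\ge\int_N^\infty(1-k)w^\alpha=F'(N)[N]^{-2}\to1,\qquad N\to\infty .
\]
By symmetry, $\mu^\alpha(|x|>N)\ge2/(\pi+2)-o(1)$.
\end{rem}

\appendix
\section{On the smoothness of the coefficients}

Clearly $b^0$ and $h$ belong to $C_b^\infty$. For $j\ge2$ we have $|D^jV|\le C_j[x]^{1/5}\le C_j[\nabla V]$. The derivatives of order $j$ of the map $w\mapsto w/[w]$ are $O([w]^{-j})$. By the chain rule, $\nu\in C_b^\infty$.

Every derivative of $V$ is $O(V)$, so every derivative of $V^{-9/5}$ is $O(V^{-9/5})$. Every derivative of $(-x|y|^2,x^2Py)$ is $O(V^{3/2})$. Hence $S\in C_b^\infty$. The same holds for $S_N$, which is smooth and equals $S$ outside a compact set.

Finally, the derivative in $s$ of the last expression in (\ref{omega}) is $O([s]^{-2})$. Since $|D^2V|\le C[\nabla V]$, the function $\omega$ is Lipschitz. So are the costs in Theorems \ref{t1} and \ref{t2}.

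\begin{thebibliography}{99}

\bibitem{AMV} S.V. Anulova, H. Mai, A.Yu. Veretennikov, Yet again on iteration improvement for averaged expected cost control for 1D ergodic diffusions, arXiv:1812.10665 (2018).

\bibitem{A12} A. Arapostathis, On the policy iteration algorithm for nondegenerate controlled diffusions under the ergodic criterion, in: {\em Optimization, Control, and Applications of Stochastic Systems}, Birkh\"auser, 2012.

\bibitem{A13} A. Arapostathis, On the non-uniqueness of solutions to the average cost HJB for controlled diffusions with near-monotone costs, arXiv:1309.6307 (2013).

\bibitem{AB} A. Arapostathis, V.S. Borkar, Uniform recurrence properties of controlled diffusions and applications to optimal control, {\em SIAM J. Control Optim.} 48 (2010), 4181--4223.

\bibitem{survey} A. Arapostathis, V.S. Borkar, E. Fern\'andez-Gaucherand, M.K. Ghosh, S.I. Marcus, Discrete-time controlled Markov processes with average cost criterion: a survey, {\em SIAM J. Control Optim.} 31 (1993), 282--344.

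\bibitem{ABG} A. Arapostathis, V.S. Borkar, M.K. Ghosh, {\em Ergodic Control of Diffusion Processes}, Cambridge University Press, 2012.

\bibitem{FR} L. Fisher, S.M. Ross, An example in denumerable decision processes, {\em Ann. Math. Statist.} 39 (1968), 674--675.

\bibitem{Kh} R. Khasminskii, {\em Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Kr} N.V. Krylov, {\em Controlled Diffusion Processes}, Springer, 1980.

\bibitem{Mandl} P. Mandl, {\em Analytical Treatment of One-Dimensional Markov Processes}, Springer, 1968.

\bibitem{Meyn} S.P. Meyn, The policy iteration algorithm for average reward Markov decision processes with general state space, {\em IEEE Trans. Automat. Control} 42 (1997), 1663--1680.

\end{thebibliography}

\end{document}
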